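\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}\newcommand{\A}{\mathcal A}
\newcommand{\imu}{\mathrm i}\newcommand{\eul}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}\newcommand{\conj}{\overline}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}
\let\epsilon\varepsilon

\title[Uniqueness and Non-uniqueness with Quantized Vortices]{Uniqueness and Non-uniqueness for Quantum Hydrodynamics with Quantized Vortices}
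\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Madelung transform sends solutions of the Gross--Pitaevskii or free Schr\"odinger equation to weak solutions of the quantum hydrodynamic system. We study, on $\T^2$ and $\T^3$, whether the hydrodynamic system determines the evolution once the energy inequality and the quantization of circulation are imposed. We prove weak--strong uniqueness and Lipschitz stability in the presence of vortices, for as long as these remain nondegenerate. We then show that uniqueness fails when a vortex pair or ring is born: infinitely many quantized, energy conserving weak solutions branch off from the smooth one. For generic smooth data without vacuum, uniqueness therefore holds exactly until the first vacuum time. In particular, Takabayasi's quantization condition does not make the Madelung and Schr\"odinger equations equivalent in the energy class.
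\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup of the problem and summary of main results}
Let $d\in\{2,3\}$, $\T^d=\R^d/2\pi\Z^d$ and $g\geq0$. The equation
\begin{equation}\label{NLS}
\imu\partial_t\psi=-\tfrac12\Delta\psi+g|\psi|^2\psi,\qquad E(\psi)=\int_{\T^d}\tfrac12|\nabla\psi|^2+\tfrac g2|\psi|^4\dd x,
\end{equation}
is globally well-posed in $H^1(\T^d)$, conserves the energy $E$, and propagates smoothness \cite{Bo}. For $\phi\in H^1(\T^d;\C)$ let $\nabla_{\!\circ}\phi=|\phi|^{-1}\conj\phi\,\nabla\phi$, extended by zero to $\{\phi=0\}$, be the phase-corrected gradient of Hientzsch, Scandone and Wegner \cite{HSW}. The \emph{Madelung transform} of $\phi$ is the pair $(a,\Lambda)$ with
\[
a=|\phi|,\qquad \nabla a+\imu\Lambda=\nabla_{\!\circ}\phi .
\]
Along a solution of \eqref{NLS}, the density $\rho=a^2$ and the current $J=a\Lambda$ solve the quantum hydrodynamic system \cite{Ma,AM}
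\begin{equation}\label{QHD}
\begin{gathered}
\partial_t\rho+\diver J=0,\qquad \partial_tJ+\diver S=0,\\
S=\nabla a\otimes\nabla a+\Lambda\otimes\Lambda+\tfrac g2\rho^2I-\tfrac14\nabla^2\rho .
\end{gathered}
\end{equation}
The paper \cite{HSW} determines how much Sobolev regularity $(a,\Lambda)$ inherits from the wave function in the presence of vacuum. As recalled in \cite[Section 1.6.2]{HSW}, this route to \eqref{QHD} provides existence but not uniqueness. Uniqueness is our subject.

Two restrictions on weak solutions are natural. One is the energy inequality. The other, due to Takabayasi \cite{Ta} and emphasized by Wallstrom \cite{Wa1}, asks that the circulation of the velocity $J/\rho$ along closed curves lie in $2\pi\Z$. We use it in the form suited to finite energy, namely the existence of a wave function at each time (see \cite{Bi} for the relation between the two forms).

\begin{definition}
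Let $\phi_0\in H^1(\T^d;\C)$ and $0<T\leq\infty$. An \emph{admissible solution} on $(0,T)$ with datum $\phi_0$ is a pair $(a,\Lambda)\in L^\infty(0,T;H^1\times L^2)$, $a\geq0$, which solves \eqref{QHD} in distributions with initial values $|\phi_0|^2$ and $\IM[\conj{\phi_0}\nabla\phi_0]$, and satisfies
\[
\int_{\T^d}\tfrac12|\nabla a|^2+\tfrac12|\Lambda|^2+\tfrac g2a^4\dd x\leq E(\phi_0)\qquad\text{for a.e.\ }t .
\]
It is \emph{quantized} if for a.e.\ $t$ the pair $(a,\Lambda)(t)$ is the Madelung transform of some $\phi(t)\in H^1(\T^d;\C)$.
\end{definition}

No equation and no regularity in time is required of $\phi$. We call a zero of a smooth $\psi$ \emph{nondegenerate} if $\nabla\psi$, viewed as a real $2\times d$ matrix, has rank two there. Such zeros form point vortices for $d=2$ and vortex lines for $d=3$.

\begin{problem}
Must a quantized admissible solution agree with a smooth solution of \eqref{NLS} having the same datum, when the latter has vortices?
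\end{problem}
\begin{problem}
Is \eqref{QHD} with both restrictions equivalent to \eqref{NLS} for all times, at least for generic smooth data without vacuum? If not, when does the equivalence end?
\end{problem}

These are finite energy versions of the question at the center of \cite{RP}. We answer the first one affirmatively for nondegenerate vortices, and the second one negatively, with the exact time of breakdown.

\begin{theorem}\label{thm:unique}
Let $\psi$ be a smooth solution of \eqref{NLS} whose zeros in $[0,T)\times\T^d$ are nondegenerate. Then its Madelung transform is the only quantized admissible solution on $(0,T)$ with datum $\psi(0)$.
\end{theorem}

\begin{theorem}\label{thm:generic}
There is a residual set $\mathcal G\subset C^\infty(\T^d;\C)$ such that the following holds for $\psi_0\in\mathcal G$ and the corresponding solution $\psi$ of \eqref{NLS}.
\begin{enumerate}[(i)]
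\item Suppose that $\psi_0$ has no zeros, and let $t_*\in(0,\infty]$ be the first time at which $\psi$ has one. The quantized admissible solution on $(0,T)$ with datum $\psi_0$ is unique if and only if $T\leq t_*$. For $T>t_*$ there are infinitely many which conserve the energy.
\item Suppose that $d=2$ and $g=0$, and allow $\psi_0$ to have zeros. The quantized admissible solution on $(0,\infty)$ with datum $\psi_0$ is unique if and only if all zeros of $\psi$ are nondegenerate.
\end{enumerate}
The case $t_*<\infty$ occurs for a nonempty open set of smooth data without zeros.
\end{theorem}

\subsection{Degenerate zeros}\label{sec:folds}
Let $\psi$ be smooth, and let $(t_*,x_*)$ be a zero at which $\nabla\psi$ has rank one. After multiplying $\psi$ by a constant of modulus one, we have $\psi=u+\imu h$ with $\nabla u\neq0$, $\nabla h=0$ and $\partial_th\geq0$ at this point. The zero is a \emph{fold} if $\partial_th>0$ and the restriction of $\nabla^2h$ to $(\nabla u)^\perp$ is nondegenerate. A fold is a \emph{nucleation}, an \emph{annihilation} or a \emph{reconnection} according as this restriction is negative definite, positive definite or indefinite.

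The names come from the Morse lemma applied to $h$ on the hypersurface $\{u=0\}$; see also \cite{BD,EP}. Near a nucleation there are no zeros for $t<t_*$ and a single one for $t=t_*$. For $t>t_*$ there is a pair ($d=2$) or a ring ($d=3$) of nondegenerate zeros. An annihilation is the reverse process, and near a reconnection there are zeros both before and after $t_*$.

\subsection{Full main results}
We write $\dist(\phi,\psi)=\min_{\theta\in\R}\|\phi-\eul^{\imu\theta}\psi\|_{H^1}$.

\begin{theorem}\label{thm:main}
Let $\psi\in C^\infty([0,\infty)\times\T^d)$ solve \eqref{NLS}.
\begin{enumerate}[(i)]
\item Let $T<\infty$, and suppose that all zeros of $\psi$ in $[0,T]\times\T^d$ are nondegenerate. For every $B>0$ there is $C>0$ such that each quantized admissible solution on $(0,T)$ with $\|\phi_0\|_{H^1}\leq B$ satisfies
\begin{equation}\label{stab}
\dist(\phi(t),\psi(t))\leq C\dist(\phi_0,\psi(0))\qquad\text{for a.e.\ }t\in(0,T).
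\end{equation}
\item Suppose that $\psi$ has a nucleation at time $t_*\geq0$, and that $\psi(t_*)$ and $\nabla\psi(t_*)$ have no common zero. Then there are $T>t_*$ and infinitely many $\phi\in C([0,\infty);H^1)$, with pairwise distinct Madelung transforms, such that:
\begin{enumerate}[(a)]
\item $\phi=\psi$ for $t\leq t_*$, and $\phi$ is continuous on $[0,T]\times\T^d$;
\item the Madelung transform of $\phi$ solves \eqref{QHD}, and $E(\phi(t))=E(\psi(0))$ for every $t\geq0$;
\item for every $t\in(t_*,T]$, the Madelung transforms of $\phi(t)$ and $\psi(t)$ differ.
\end{enumerate}
\end{enumerate}
\end{theorem}

We add some comments.
\begin{itemize}
\item Part (i) places no restriction on the number, shape or linking of the vortices, and $\phi(t)$ need not have the same vortices as $\psi(t)$. Proposition \ref{prop:stab} below also allows degenerate zeros, provided that they are transported by a smooth flow. Examples are stationary vortices of higher degree.
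\item The solutions in (ii) are built from wave functions which are continuous in space and time up to time $T$, yet by (c) they do not come from any solution of \eqref{NLS}. The same holds for the free equation $g=0$.
\item We do not know whether uniqueness survives an annihilation or a reconnection. We also make no claim that the solutions in (ii) satisfy a local energy balance, or that they are more regular than $H^1\cap C^0$.
\end{itemize}

\subsubsection*{Organization of the proofs}
Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:main}(i), which implies Theorem \ref{thm:unique}, is proved in Section \ref{sec:unique}. Theorem \ref{thm:main}(ii) is proved in Section \ref{sec:nonunique}, and Theorem \ref{thm:generic} in Section \ref{sec:generic}.

\subsection{Comparison to the literature}
Weak--strong uniqueness for \eqref{QHD} and related Korteweg systems was obtained in \cite{DFM,GLT,BGL} when the strong solution has positive density. This already gives the uniqueness half of Theorem \ref{thm:generic}(i). Well-posedness at low regularity on the line, again without vacuum, is proved in \cite{We}. The relative energy of \cite{GLT,BGL} requires bounds on derivatives of the velocity, and these are singular at a vortex. To our knowledge, Theorem \ref{thm:main}(i) is the first weak--strong uniqueness result for \eqref{QHD} that allows vortices.

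Two sources of non-uniqueness were known. Wallstrom \cite{Wa2} and Markowich and Sierra \cite{MS} change the relative phase between different components of $\{\rho>0\}$. This needs a vacuum set which disconnects space, and generic solutions in dimensions two and three have none. Donatelli, Feireisl and Marcati \cite{DFM} use convex integration to construct weak solutions on which no quantization is imposed; they obtain the energy inequality for specially constructed rough data. Theorem \ref{thm:main}(ii) gives non-uniqueness for generic smooth data that develop vacuum, with quantization and exact conservation of energy.

Fusca \cite{Fu} observed that $(\rho,J)$ is the momentum map for the action of diffeomorphisms and phase rotations on wave functions. Khesin and Modin \cite{KM} extended this picture to wave functions with nondegenerate zeros. Lemma \ref{lem:transport} below, which says that $\psi(t)$ moves along one orbit of this action, belongs to that circle of ideas.

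The scheme of Section \ref{sec:nonunique}, in which a subsolution is turned into solutions, goes back to De Lellis and Sz\'ekelyhidi \cite{DS}. Starting a subsolution at a singularity follows Sz\'ekelyhidi's treatment of vortex sheets \cite{Sz}. The profiles of our waves are concentrated Mikado profiles \cite{DaS,MoS}, and the use of the Wiener algebra for oscillating Schr\"odinger solutions is as in \cite{CDS}.

\subsection{Idea of the proof}
A weak solution of \eqref{QHD} can be tested only against observables $L=\int V\rho+A\cdot J$. While the vortices are nondegenerate, there are smooth $V$ and $A$ for which $\psi(t)$ is a critical point of $E-L$. Near a vortex, $A$ is the velocity of the vortex rather than the singular velocity of the fluid. Quantization lets us expand $E-L$ in the wave function, where it is coercive up to a compact error. That error is controlled by a weak norm of $(\rho,J)$.

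For non-uniqueness we add to \eqref{NLS} a real potential $V$ whose force has the form $\rho\nabla V=\diver R$ with $R\geq0$. Such a stress $R$ can be replaced by short waves of total energy $\frac12\int\tr R$. This energy has to be paid for by the work done against $V$.

Let $V$ be $b(t)$ times a smoothed surface measure on the small disc spanned by a vortex born at time $0$, and let $\A(t)$ be the integral of $\rho$ over the disc. The waves cost $\frac12b\A$, while the work is $\int_0^tb\A'$. At a nucleation $\A\sim t^p$ with $p=\frac{d+3}2\geq\frac52$. For $b=t^\beta$ the work is thus $\frac p{p+\beta}b\A$, which exceeds the cost if $\beta<p$. On the other hand, our estimates show that $V$ is a small perturbation if $\beta>\frac73$. We take $\beta=\frac{12}5$.

\section{Preliminaries}\label{sec:prelim}

Spatial integrals are over $\T^d$, and $H^1$ is regarded as a real Hilbert space. For $\phi\in H^1$ we write $\rho[\phi]$, $J[\phi]$, $S[\phi]$ for the quantities in \eqref{QHD}, so that
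\[
J[\phi]=\IM[\conj\phi\nabla\phi],\qquad S[\phi]=\RE[\nabla\conj\phi\otimes\nabla\phi]+\tfrac g2|\phi|^4I-\tfrac14\nabla^2|\phi|^2 .
\]
We set $m[\phi]=(\rho[\phi],J[\phi])$ and $\mathcal P[\phi]=\int J[\phi]$. Since $\Lambda=0$ a.e.\ on $\{\phi=0\}$, the pair $m[\phi]$ determines the Madelung transform and the energy of $\phi$. By $H^1\subset L^4$, $L^1\subset H^{-2}$ and integration by parts, we have on bounded subsets of $H^1$
\begin{equation}\label{lip}
\begin{aligned}
\|(J,S)[\phi]-(J,S)[\phi']\|_{H^{-2}}&\lesssim\|\phi-\phi'\|_{H^1},\\
\|m[\phi]-m[\phi']\|_{H^{-3}}+|\mathcal P[\phi]-\mathcal P[\phi']|&\lesssim\|\phi-\phi'\|_{L^2}.
\end{aligned}
\end{equation}
If $\phi\in C_tC^2_x\cap C^1_tC^0_x$ solves $\imu\partial_t\phi=-\frac12\Delta\phi+(g|\phi|^2+V)\phi$ with a real $V\in C_tC^2_x$, then the usual computation gives
\begin{equation}\label{forced}
\partial_t\rho+\diver J=0,\qquad\partial_tJ+\diver S=-\rho\nabla V,\qquad\frac{\mathrm d}{\mathrm dt}E(\phi)=-\int J\cdot\nabla V .
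\end{equation}

\subsection{Wiener algebras}
For $j\in\{0,1,2\}$ let $\F^j\subset C^j(\T^d)$ be the space with norm $\|f\|_{\F^j}=\sum_{n\in\Z^d}\langle n\rangle^j|\hat f(n)|$. The group $\eul^{\imu t\Delta/2}$ is isometric on $\F^j$, and
\begin{equation}\label{tame}
\|ff'\|_{\F^j}\lesssim\|f\|_{\F^0}\|f'\|_{\F^j}+\|f\|_{\F^j}\|f'\|_{\F^0}.
\end{equation}
For a compact time interval we let $X=C_t\F^2\cap C^1_t\F^0$. This is an algebra, and by Wiener's lemma its nowhere vanishing elements are invertible. Hence, for $\phi\in X$, the function $1/\phi$ agrees with an element of $X$ near any compact subset of $\{\phi\neq0\}$. Indeed, take $\conj\phi/(|\phi|^2+\vartheta)$ with a suitable smooth $\vartheta\geq0$.

Given a unit vector $e$ and $\lambda\geq1$ with $\lambda e\in\Z^d$, we put
\[
\Phi_{k,l}=k\lambda\,e\cdot x-\tfrac12l\lambda^2t\qquad(k,l\in\Z).
\]

\begin{lemma}\label{lem:nonres}
Let $f\in X$ on $[t_1,T]$ and $l\neq k^2$. Then, uniformly in $t$ and $\lambda$,
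\[
\Big\|\int_{t_1}^t\eul^{\imu(t-s)\Delta/2}\big(f\eul^{\imu\Phi_{k,l}}\big)(s)\dd s\Big\|_{\F^j}\lesssim\lambda^{j-2}\qquad(j=0,1).
\]
\end{lemma}
\begin{proof}
The Fourier coefficient at $n+k\lambda e$ has modulus $|\int_{t_1}^t\eul^{\imu s\Omega}\hat f(s,n)\dd s|$, where $2\Omega=|n+k\lambda e|^2-l\lambda^2$. For $|n|\leq\epsilon\lambda$, with $\epsilon=\epsilon(k)$ small, we have $|\Omega|\geq\lambda^2/4$. We then integrate by parts in $s$ and use $f\in C^1_t\F^0$. For $|n|>\epsilon\lambda$ we use $\langle n+k\lambda e\rangle^j\lesssim\lambda^{j-2}|n|^2$ and $f\in C_t\F^2$.
\end{proof}

\subsection{Positive stresses}
For a vector field $F$ with mean $\bar F$, set $\Xi=\Delta^{-1}(F-\bar F)$ and $\mathcal DF=\nabla\Xi+(\nabla\Xi)^{\mathrm T}-(\diver\Xi)I$. Then $\mathcal DF$ is symmetric, $\diver\mathcal DF=F-\bar F$, and $\mathcal D$ is bounded on $C^0$. For $k\neq0$, the inequality $\lambda\lesssim\langle n\rangle\langle n+k\lambda e\rangle$ gives
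\begin{equation}\label{osc}
\Big|\int F\eul^{\imu\Phi_{k,l}}\Big|+\|\mathcal D(F\eul^{\imu\Phi_{k,l}})\|_{L^\infty}\lesssim\lambda^{-1}\|F\|_{\F^1}.
\end{equation}
The next lemma uses a one-sided version of the classical inversion of the divergence along rays.

\begin{lemma}\label{lem:strut}
There is a map $F\mapsto P$, continuous on $C^0(\T^d)$, from real vector fields to positive semidefinite matrix fields, such that $\diver P=F-\bar F$ and $\int\tr P\lesssim\|F\|_{L^1}$.
\end{lemma}
\begin{proof}
Let $0\leq\zeta\in C^\infty_c([0,1))$ equal $1$ near $0$, let $\kappa=2d/|\mathbb S^{d-1}|$, and define
\[
P_0(x)=\kappa\int_{\mathbb S^{d-1}}\int_0^1\zeta(r)\,\big(F(x-r\theta)\cdot\theta\big)_+\,\theta\otimes\theta\dd r\dd\theta .
\]
Then $P_0\geq0$ and $\int\tr P_0\lesssim\|F\|_{L^1}$. Since $\kappa\int(F\cdot\theta)_+\theta\dd\theta=F$, integration by parts in $r$ gives $\diver P_0=F+F_1$ in distributions, where
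\[
F_1(x)=\kappa\int_{\mathbb S^{d-1}}\int_0^1\zeta'(r)\big(F(x-r\theta)\cdot\theta\big)_+\theta\dd r\dd\theta .
\]
As $\zeta'$ vanishes near $0$, we have $\|F_1\|_{L^\infty}\lesssim\|F\|_{L^1}$. Take $P=P_0-\mathcal DF_1+\|\mathcal DF_1\|_{L^\infty}I$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

In this section $\psi$ is a smooth solution of \eqref{NLS} on $[0,T]\times\T^d$. We consider two conditions.
\begin{enumerate}
\item[(H1)] There are a smooth real function $V$ and a smooth real vector field $A$ with
$\imu\partial_t\psi=V\psi-\imu\big(A\cdot\nabla\psi+\tfrac12\psi\diver A\big)$.
\item[(H2)] For every $t$, the set $\{\psi(t)\neq0\}$ is connected and has full measure.
\end{enumerate}

\subsection{Transport of vortices}
\begin{lemma}\label{lem:transport}
If all zeros of $\psi$ are nondegenerate, then \textup{(H1)} and \textup{(H2)} hold.
\end{lemma}
\begin{proof}
The zeros of $\psi(t)$ form a compact submanifold of codimension two, which gives (H2). Let $\mathcal V$ be the zero set in space-time and $\rho=|\psi|^2$. It suffices to find a smooth $A$ such that
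\begin{equation}\label{goalA}
\partial_t\psi+A\cdot\nabla\psi\in\psi\,C^\infty,\qquad\partial_t\rho+\diver(\rho A)=0 .
\end{equation}
Indeed, then $\partial_t\psi+A\cdot\nabla\psi+\frac12\psi\diver A=q\psi$ with $q$ smooth and $\rho\RE q=0$, and we take $V=\imu q$.

Since $\nabla\psi$ is surjective near $\mathcal V$, there is a smooth $A_0$ with $\partial_t\psi+A_0\cdot\nabla\psi=0$ near $\mathcal V$. It has the first property in \eqref{goalA}, and therefore $\partial_t\rho+\diver(\rho A_0)=\rho f$ with $f$ smooth.

Cover $\mathcal V$ by finitely many product charts $(t,\xi)$ in which $\xi_1+\imu\xi_2=\psi$ ranges over a disc centered at $0$. Write $f=\sum f_k$ near $\mathcal V$, with $f_k$ compactly supported in the $k$-th chart. In this chart let $\dd x=j\dd\xi$ and $Z=\xi_1\partial_{\xi_1}+\xi_2\partial_{\xi_2}$. Then $Z\psi=\psi$ and
\[
\diver(\rho\alpha Z)=j^{-1}\rho\,(Z+4)(j\alpha).
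\]
Hence $\diver(\rho\alpha_kZ)=-\rho f_k$ for
\[
\alpha_k=-j^{-1}\int_0^1s^3(jf_k)(t,s\xi_1,s\xi_2,\xi_3)\dd s ,
\]
where $\xi_3$ is absent if $d=2$. We cut $\alpha_kZ$ off in $|\psi|$ and sum over $k$. This gives a smooth $A_1$ with $A_1\cdot\nabla\psi\in\psi C^\infty$ such that $r=\partial_t\rho+\diver(\rho(A_0+A_1))$ vanishes near $\mathcal V$. By conservation of mass, $r(t)$ has mean zero.

For $t$ near a given time, $\supp r(t)$ lies in a fixed connected open set whose closure avoids the zeros of $\psi(t)$. The Poincar\'e lemma with compact supports and a partition of unity in $t$ give a smooth $B$ which vanishes near $\mathcal V$ and has $\diver B=-r$. Now $A=A_0+A_1+B/\rho$ satisfies \eqref{goalA}.
\end{proof}

\subsection{The relative energy}
Assume (H1) and (H2). For $\phi\in H^1$ and $N>0$ define
\begin{gather*}
L_t(\phi)=\int V\rho[\phi]+A\cdot J[\phi],\qquad K_t=E-L_t,\\
\mathcal R_t(\phi)=K_t(\phi)-K_t(\psi(t))+N\|m[\phi]-m[\psi(t)]\|_{H^{-3}}^2 .
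\end{gather*}
The $L^2$ gradients of $E$ and $L_t$ at $\psi(t)$ are twice the right-hand sides of \eqref{NLS} and of the equation in (H1). Thus
\begin{equation}\label{crit}
K_t'(\psi(t))=0 .
\end{equation}

\begin{lemma}\label{lem:coercive}
For every $B>0$ there are $N,C>0$ such that, for $t\in[0,T]$ and $\|\phi\|_{H^1}\leq B$,
\[
C^{-1}\dist(\phi,\psi(t))^2\leq\mathcal R_t(\phi)\leq C\dist(\phi,\psi(t))^2 .
\]
\end{lemma}
\begin{proof}
The functional $\mathcal R_t$ is invariant under constant phase rotations, so the upper bound follows from \eqref{crit} and \eqref{lip}. For the lower bound we rotate $\phi$ so that $\int\conj{\psi(t)}\phi\geq0$, and set $z=\phi-\psi(t)$. By \eqref{crit} and the convexity of $\int|\phi|^4$,
\[
K_t(\phi)-K_t(\psi(t))\geq\tfrac12\|\nabla z\|_{L^2}^2-L_t(z)\geq\tfrac14\|z\|_{H^1}^2-C\|z\|_{L^2}^2 .
\]
It remains to show that for each $\epsilon>0$ there is $C_\epsilon$ with
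\[
\|z\|_{L^2}\leq\epsilon\|z\|_{H^1}+C_\epsilon\|m[\phi]-m[\psi(t)]\|_{H^{-3}} .
\]
Suppose that this fails with $C_\epsilon=n$ for some $t_n$ and $z_n$. Along a subsequence, $t_n\to t$, $s_n=\|z_n\|_{L^2}\to s$, and $z_n/s_n\to\zeta$ weakly in $H^1$ and strongly in $L^2$. In particular $\zeta\neq0$. We divide $m[\phi_n]-m[\psi(t_n)]$ by $s_n$ and pass to the limit in distributions. With $\psi=\psi(t)$, this gives
\[
2\RE[\conj\psi\zeta]+s|\zeta|^2=0,\qquad\IM\big[\conj\psi\nabla\zeta+\conj\zeta\nabla\psi+s\conj\zeta\nabla\zeta\big]=0 .
\]
If $s>0$, then $q=1+s\zeta/\psi$ lies in $H^1_{\mathrm{loc}}(\{\psi\neq0\})$ and satisfies $|q|=1$ and $\IM[\conj q\nabla q]=0$. By (H2) it is constant, and the normalization of the phase forces $q=1$. If $s=0$, then $q=\zeta/\psi$ satisfies $\RE q=0$ and $\nabla\IM q=0$. It is again constant, and $\IM\int\conj\psi\zeta=0$ forces $q=0$. In both cases $\zeta=0$, a contradiction.
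\end{proof}

\begin{proposition}\label{prop:stab}
Conditions \textup{(H1)} and \textup{(H2)} imply the estimate \eqref{stab}.
\end{proposition}
\begin{proof}
Conservation of mass and the energy inequality bound $\phi(t)$ in $H^1$ in terms of $B$. Testing \eqref{QHD} with $(V,A)$ gives, for a.e.\ $t$,
\begin{gather*}
L_t(\phi(t))=L_0(\phi_0)+\int_0^tQ_s(\phi(s))\dd s,\\
Q_t(\phi)=\int\partial_tV\rho[\phi]+(\partial_tA+\nabla V)\cdot J[\phi]+\nabla A:S[\phi],
\end{gather*}
where the derivatives in $\nabla^2\rho$ are moved onto $A$. These expressions depend only on $(a,\Lambda)$, so no measurability of $t\mapsto\phi(t)$ is needed.

We claim that $Q_t'(\psi(t))=0$. Fix $t_0$ and a smooth $\eta$, and let $\psi^\epsilon$ solve \eqref{NLS} with $\psi^\epsilon(t_0)=\psi(t_0)+\epsilon\eta$. It is smooth in $(\epsilon,t,x)$, and
\[
\frac{\mathrm d}{\mathrm dt}K_t(\psi^\epsilon(t))=-Q_t(\psi^\epsilon(t)).
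\]
At $\epsilon=0$, the $\epsilon$-derivative of the left-hand side vanishes by \eqref{crit}. This proves the claim.

Since $Q_t$ is a phase invariant polynomial on $H^1$, with bounds uniform in $t$, we obtain
\[
|Q_t(\phi(t))-Q_t(\psi(t))|\lesssim\dist(\phi(t),\psi(t))^2 .
\]
By \eqref{QHD} and \eqref{lip}, the function $m[\phi(t)]-m[\psi(t)]$ is Lipschitz in time with values in $H^{-3}$. Both it and its time derivative are $O(\dist(\phi(t),\psi(t)))$. Together with the energy inequality and Lemma \ref{lem:coercive}, this yields
\[
\mathcal R_t(\phi(t))\leq\mathcal R_0(\phi_0)+C\int_0^t\mathcal R_s(\phi(s))\dd s\qquad\text{for a.e.\ }t .
\]
Gr\"onwall's inequality and Lemma \ref{lem:coercive} give \eqref{stab}.
\end{proof}

Lemma \ref{lem:transport} and Proposition \ref{prop:stab} prove Theorem \ref{thm:main}(i).

\section{Non-uniqueness}\label{sec:nonunique}

We now assume the hypotheses of Theorem \ref{thm:main}(ii). We translate the nucleation to $(t,x)=(0,0)$ and write $E_0=E(\psi(0))$.

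\subsection{Subsolutions}
A force of the form $\diver R$ has mean zero. We enforce this by a finite dimensional correction of the potential. Let $U=\nabla|\psi(0)|^2$, and define the matrix $M[\phi]$ by
\[
M[\phi]c=\int|\phi|^2\nabla(c\cdot U)\qquad(c\in\R^d).
\]
Then $M[\psi(0)]=-\int U\otimes U$. This is invertible: otherwise $|\psi(0)|$ would be constant in some direction, whereas $x=0$ is an isolated zero. Fix $r_0>0$ such that $M[\phi]^{-1}$ is bounded on $\{\|\phi-\psi(0)\|_{L^\infty}\leq r_0\}$. For such $\phi$ and a real $Z$ put
\begin{equation}\label{feedback}
c[\phi,Z]=-M[\phi]^{-1}\int|\phi|^2\nabla Z,\quad\text{so that}\quad\int|\phi|^2\nabla\big(Z+c[\phi,Z]\cdot U\big)=0 .
\end{equation}
If $\phi,Z\in X$, then $c[\phi,Z]$ is $C^1$ in time, as one sees by differentiating the Fourier series of $\int|\phi|^2\nabla Z$ term by term.

\begin{definition}
A \emph{subsolution} on $[0,T]$ is a triple $(\phi,V,R)$ with the following properties.
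\begin{enumerate}
\item[(S1)] $\phi\in C([0,T];\F^2)$ and $\phi(0)=\psi(0)$. On compact subintervals of $(0,T]$, both $\phi$ and the real function $V$ belong to $X$, and $R$ is a continuous field of positive semidefinite matrices.
\item[(S2)] For $t>0$ we have $\imu\partial_t\phi=-\frac12\Delta\phi+(g|\phi|^2+V)\phi$ and $|\phi|^2\nabla V=\diver R$.
\item[(S3)] For $t>0$ the \emph{deficit} $\delta(t)=E_0-E(\phi(t))$ satisfies $\delta(t)>\frac12\int\tr R(t)$.
\item[(S4)] $\|\phi(t)-\psi(0)\|_{L^\infty}<r_0$ and $|\phi|+|\nabla\phi|>0$ everywhere.
\end{enumerate}
\end{definition}

By \eqref{forced}, a subsolution solves \eqref{QHD} with $S+R$ in place of $S$.

\subsection{Extracting energy at a nucleation}
In this subsection we write
\[
\ell=t^{4/3},\qquad p=\tfrac{d+3}2 ,
\]
and asymptotic statements refer to $t\searrow0$.

\begin{lemma}\label{lem:disc}
Let $\rho=|\psi|^2$. For small $t>0$ there are a real function $D$, a matrix field $R_D\geq0$ and a vector field $F_D$, all smooth in $(t,x)$, such that the following holds with $\A=\A_0t^p$ for some $\A_0>0$.
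\begin{enumerate}[(i)]
\item $\rho\nabla D=\diver R_D+F_D$, and
\[
\int\tr R_D=(1+o(1))\A,\qquad\|F_D\|_{L^1}=o(\A),\qquad\int D\,\partial_t\rho=(1+o(1))\A' .
\]
\item $|\psi|\lesssim t$ on $\supp D$, and $\|\nabla D\|_{L^1}\lesssim\A/(t^2\ell)$.
\item $\|D\|_{\F^j}\lesssim t^{-5/3}\ell^{-j}$ and $\|D\psi\|_{\F^j}\lesssim t^{-2/3}\ell^{-j}$ for $j=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: choice of gauge.} Take $u,h$ as in Section \ref{sec:folds}, and orthonormal coordinates $x=(x',y)$ in which $\nabla u(0,0)=(0,\mu)$ with $\mu>0$. With $\varrho=|t|^{1/2}+|x'|+|y|^{1/2}$ we have
\begin{equation}\label{taylor}
u=\mu y+O(|t|+|x|^2),\qquad h=\tau t-q(x')+O(\varrho^3),
\end{equation}
where $\tau>0$ and $q$ is a positive definite quadratic form. Near the origin we may replace $u+\imu h$ by $\eul^{-\imu\omega}(u+\imu h)$, where $\omega(t,x')$ is a real polynomial vanishing at the origin. This preserves \eqref{taylor} and the identity $\rho=u^2+h^2$. Set
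\[
\nu=\frac{\nabla u}{|\nabla u|},\qquad\mathcal H=2\,\nu\cdot\nabla h+h\diver\nu .
\]
We claim that we can arrange
\begin{equation}\label{minimal}
\mathcal H=O(|u|+\varrho^3).
\end{equation}

The choice $\omega=\omega_1\cdot x'$ changes $\partial_y\nabla_{x'}h(0,0)$ by $-\mu\omega_1$, so we first make this derivative vanish. Then $\partial_yh=O(\varrho^2)$, while $\nabla_{x'}u$ and $\nabla_{x'}h$ are $O(\varrho)$. Hence $\mathcal H=O(\varrho^2)$. By Taylor's formula, $\mathcal H=c_0u+\omega_2+O(\varrho^3)$, where $c_0\in\R$ and $\omega_2$ is a linear combination of $t$ and quadratic monomials in $x'$.

Now make a second change with $\omega=\omega_2/(2\mu)=O(\varrho^2)$. It alters $u$, $\nabla u$, $\nabla^2u$ by $O(\varrho^4)$, $O(\varrho^3)$, $O(\varrho^2)$, respectively. It alters $h$ by $O(\varrho^4)$ and $\nabla h$ by $-\omega\nabla u+O(\varrho^3)$. So $\mathcal H$ changes by $-\omega_2+O(\varrho^3)$, which proves \eqref{minimal}.

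\textbf{Step 2: the smoothed disc.} Let $k\in C_c^\infty((-1,1))$ be even and nonnegative with $\int k=1$. Let $\chi_0\in C^\infty(\R;[0,1])$ vanish on $(-\infty,0]$ and equal $1$ on $[1,\infty)$. In a small fixed ball around $x=0$ we define
\[
D_0=|\nabla u|\,\ell^{-1}k(u/\ell),\qquad\chi=\chi_0(h/\ell),\qquad D=\chi D_0,
\]
and we extend $D$ by zero.

Let $\Sigma$ be the part of the ball where $|u|\leq\ell$ and $h\geq0$, and let $\Sigma'=\Sigma\cap\{h\leq\ell\}$. On $\Sigma$, \eqref{taylor} gives first $|y|\lesssim t+|x'|^2$ and then $\varrho\lesssim\sqrt t$. So $D$ is smooth, and on $\Sigma$
\begin{equation}\label{onSigma}
|\psi|\lesssim t,\qquad|\nabla h|+|\nabla_{x'}u|\lesssim\sqrt t,\qquad|\mathcal H|\lesssim\ell,\qquad h=\tau t-q(x')+O(\ell).
\end{equation}
We use $(x',u)$ as coordinates, in which $|\nabla u|\dd x=(1+O(t))\dd x'\dd u$. With $\sigma=t^{(d-1)/2}$ we find
\[
|\Sigma|\lesssim\ell\sigma,\qquad|\Sigma'|\lesssim\ell^2\sigma/t,\qquad\|D\|_{L^1}\lesssim\sigma,\qquad\|\nabla D\|_{L^1}\lesssim\sigma/\ell .
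\]
Define $\A=\int_{\R^{d-1}}(\tau t-q(x'))_+^2\dd x'$, a positive multiple of $t^2\sigma=t^p$. This gives (ii). On $\Sigma$ we also have $\partial_t\rho=2\tau(\tau t-q(x'))+O(\ell)$. Since $\ell=o(t)$, it follows that
\[
\int h^2D=(1+o(1))\A,\qquad\int D\,\partial_t\rho=(1+o(1))\A' .
\]

\textbf{Step 3: the stress.} A direct computation gives $\diver(D_0\,\nu\otimes\nu)=\nabla D_0+D_0(\diver\nu)\nu$. Consequently
\[
h^2\nabla D=\diver(h^2D\,\nu\otimes\nu)-Dh\mathcal H\,\nu+h^2D_0(I-\nu\otimes\nu)\nabla\chi .
\]
By \eqref{onSigma}, the last two terms have $L^1$ norms at most $C\sigma t\ell$ and $C\sqrt t\,|\Sigma'|$, respectively.

Next let $\Gamma(s)=s^2k(s)+\int_s^\infty2rk(r)\dd r$. It is even, nonnegative and supported in $(-1,1)$, and $\Gamma'=s^2k'$. With $\Theta=\chi|\nabla u|$ we have
\[
u^2\nabla D=\nabla\big(\ell\,\Gamma(u/\ell)\Theta\big)+\big(u^2\ell^{-1}k(u/\ell)-\ell\,\Gamma(u/\ell)\big)\nabla\Theta .
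\]
The last term has $L^1$ norm at most $C\ell(|\Sigma|+\sqrt t\,\ell^{-1}|\Sigma'|)$. We set
\[
R_D=h^2D\,\nu\otimes\nu+\ell\,\Gamma(u/\ell)\Theta\,I .
\]
Its second summand contributes $O(\ell^2\sigma)=o(\A)$ to $\int\tr R_D$. Moreover,
\[
\|F_D\|_{L^1}\lesssim\sigma t\ell+\sigma\ell^2t^{-1/2}\lesssim t^{1/6}\A .
\]
This proves (i).

\textbf{Step 4: Fourier estimates.} Let $\ell'=\ell/\sqrt t$, so that $\ell'^2\leq\ell\leq\ell'\leq1$. By \eqref{onSigma}, on $\Sigma$ every derivative of positive order of $u/\ell$, $h/\ell$ and $\psi/\ell$ with respect to $\ell'\partial_{x'}$ and $\ell\partial_y$ is bounded. Hence all such derivatives of $D$ are $O(\ell^{-1})$, and those of $D\psi$ are $O(t\ell^{-1})$.

Let $\varpi(n)^2=1+\ell'^2|n'|^2+\ell^2n_y^2$, where $n=(n',n_y)$ in the coordinates above. Then $\langle n\rangle\leq\varpi(n)/\ell$. Comparison with an integral gives $\sum_n\varpi(n)^{-4}\lesssim\ell'^{1-d}\ell^{-1}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
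\[
\|D\|_{\F^j}\lesssim\ell^{-j}\big(\ell'^{1-d}\ell^{-1}\big)^{1/2}\ell^{-1}|\Sigma|^{1/2}\lesssim\ell^{-1-j}(t/\ell)^{(d-1)/2}\leq t^{-5/3}\ell^{-j}.
\]
The bound for $D\psi$ has an additional factor $t$.
\end{proof}

\begin{proposition}\label{prop:sub}
For small $T>0$ there is a subsolution on $[0,T]$.
\end{proposition}
\begin{proof}
Let $b=t^{12/5}$ and $V_0=bD$. By Lemma \ref{lem:disc}, $V_0\to0$ in $\F^0$ and $\nabla V_0\to0$ in $L^1$ as $t\searrow0$. The contraction principle in $C([0,T];\F^0)$ therefore gives, for small $T$, a solution of
\[
\imu\partial_t\phi=-\tfrac12\Delta\phi+(g|\phi|^2+V_0+c\cdot U)\phi,\qquad c=c[\phi,V_0],\qquad\phi(0)=\psi(0).
\]

Let $z=\phi-\psi$. Lemma \ref{lem:disc}(i) gives $|c|\lesssim b+\|z\|_{\F^0}$. Duhamel's formula and \eqref{tame} yield
\[
\|z(t)\|_{\F^j}\lesssim\int_0^t\|z\|_{\F^j}+\|V_0\|_{\F^j}\|z\|_{\F^0}+\|V_0\psi\|_{\F^j}+|c|\dd s .
\]
Here $\|V_0\psi\|_{\F^j}\lesssim t^{26/15-4j/3}$, which is integrable for $j\leq2$. Applying Gr\"onwall's inequality first for $j=0$ and then for $j=1,2$, we obtain
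\begin{equation}\label{zsmall}
\|z\|_{\F^j}\lesssim b\,t^{1/3}\ell^{-j}\qquad(j=0,1,2).
\end{equation}
To justify the finiteness of these norms, one first uses the weights $\min(\langle n\rangle,N)^j$, for which \eqref{tame} holds uniformly in $N$. The Duhamel integrand thus lies in $L^1_t\F^2$, so $\phi\in C([0,T];\F^2)$. With $V=V_0+c\cdot U$, the assertions on $\phi$ and $V$ in (S1) follow. Also (S4) holds for small $T$.

By \eqref{zsmall} and Lemma \ref{lem:disc}(ii), on $\supp D$ we have
\[
|\rho[\phi]-\rho[\psi]|\lesssim tb,\qquad|J[\phi]-J[\psi]|\lesssim b .
\]
Since $b/(t\ell)=t^{1/15}\to0$, this gives
\begin{equation}\label{pert}
\|(\rho[\phi]-\rho[\psi])\nabla V_0\|_{L^1}=o(b\A),\qquad\|(J[\phi]-J[\psi])\cdot\nabla V_0\|_{L^1}=o(b\A').
\end{equation}
The first estimate and Lemma \ref{lem:disc}(i) improve the bound for $c$ to $|c|=o(b\A)$. Hence
\[
|\phi|^2\nabla V=\diver(bR_D)+F,\qquad\|F\|_{L^1}=o(b\A),
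\]
and $F$ has mean zero by \eqref{feedback}. Let $P$ be given by Lemma \ref{lem:strut}, and put $R=bR_D+P$. Then (S1) and (S2) hold, and
\[
\tfrac12\int\tr R=\big(\tfrac12+o(1)\big)b\A .
\]

On the other hand, \eqref{forced}, \eqref{pert} and the continuity equation for $\psi$ give
\[
\delta'=\int J[\phi]\cdot\nabla V=b\int D\,\partial_t|\psi|^2+o(b\A')=(1+o(1))\,b\A' .
\]
Since $\delta(0)=0$, we conclude that
\[
\delta=\Big(\frac p{p+12/5}+o(1)\Big)b\A .
\]
As $p\geq\frac52>\frac{12}5$, condition (S3) holds for small $T$.
\end{proof}

\subsection{Replacing stress by waves}
From now on $T$ is fixed by Proposition \ref{prop:sub}. A unit vector is called \emph{rational} if it is parallel to an integer vector.

\begin{proposition}\label{prop:wave}
Let $(\phi,V,R)$ be a subsolution and $e$ a rational unit vector. Let $\alpha\in C^\infty([0,T]\times\T^d;\R)$ be supported in $\{t>t_1,\ \phi\neq0\}$ for some $t_1>0$, and suppose that $R\geq\alpha^2e\otimes e$. Then for every $\epsilon>0$ there is a subsolution $(\tilde\phi,\tilde V,\tilde R)$, equal to $(\phi,V,R)$ for $t\leq t_1$, such that
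\[
\|\tilde\phi-\phi\|_{L^\infty}\leq\epsilon,\qquad\tilde R\geq R-\alpha^2e\otimes e,\qquad\Big|\tilde\delta-\delta+\tfrac12\int\alpha^2\Big|\leq\epsilon .
\]
\end{proposition}

\begin{proof}
We work on $[t_1,T]$, and write $\rho=|\phi|^2$ and $W=g\rho+V$. Choose $0\neq\xi\in\Z^d$ orthogonal to $e$, and a smooth periodic function $\Pi_0\geq0$ whose square has mean one. For $N\in\N$ put
\[
\Pi(x)=\Pi_0(N\xi\cdot x),\qquad\beta=\alpha\Pi .
\]
Note that $\partial_e\Pi=0$, and that $\int\Pi$ can be made arbitrarily small by the choice of $\Pi_0$. We will choose first $\Pi_0$, then $N$, and finally a large $\lambda$ with $\lambda e\in\Z^d$. Implicit constants may depend on everything except $\lambda$, and all estimates are uniform in $t$.

\textbf{Step 1: an approximate solution.} Let $\gamma_1=3^{-1/2}$ and $\gamma_{-2}=6^{-1/2}$. With sums running over $k\in\{1,-2\}$, we have
\begin{equation}\label{gamma}
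\sum k\gamma_k^2=0,\qquad\sum k^2\gamma_k^2=1 .
\end{equation}
Define
\[
w=\lambda^{-1}\beta\sum\gamma_k\eul^{\imu\Phi_{k,k^2}},\qquad G=\big(\imu\partial_t+\tfrac12\Delta-W\big)w=G_0+\lambda^{-1}G_1,
\]
where
\[
G_0=\imu\,\partial_e\beta\sum k\gamma_k\eul^{\imu\Phi_{k,k^2}},\qquad G_1=\big(\imu\partial_t\beta+\tfrac12\Delta\beta-W\beta\big)\sum\gamma_k\eul^{\imu\Phi_{k,k^2}} .
\]
The real potential $Y=2\RE[G/\phi]$ belongs to $X$, and $\|Y\|_{\F^j}+\lambda\|w\|_{\F^j}\lesssim\lambda^j$. The function $\phi^\sharp=\phi+w$ satisfies
\[
\big(\imu\partial_t+\tfrac12\Delta-W-Y\big)\phi^\sharp=\mathcal E,\qquad\mathcal E=-\conj G\phi/\conj\phi-Gw/\phi-\conj Gw/\conj\phi .
\]

The error $\mathcal E$ is a finite sum of terms $\lambda^{-i}f\eul^{\imu\Phi_{k,l}}$, with $i\geq0$ and with $f\in X$ independent of $\lambda$. The pairs $(k,l)$ that occur are
\[
(-1,-1),\ (2,-4);\qquad(2,2),\ (-1,5),\ (-4,8);\qquad(3,-3),\ (-3,3),\ (0,0).
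\]
Only $(0,0)$ has $l=k^2$. Its coefficient is $O(\lambda^{-2})$, because the contribution of $\conj{G_0}w$ is a multiple of $\sum k\gamma_k^2=0$. Lemma \ref{lem:nonres} now gives
\begin{equation}\label{duh}
\Big\|\int_{t_1}^t\eul^{\imu(t-s)\Delta/2}\mathcal E(s)\dd s\Big\|_{\F^j}\lesssim\lambda^{j-2}\qquad(j=0,1).
\end{equation}
Similarly, \eqref{osc} and \eqref{gamma} give
\begin{equation}\label{mom}
\mathcal P[\phi^\sharp]-\mathcal P[\phi]=2\int\IM[\conj w\nabla\phi]+\mathcal P[w]=O(\lambda^{-2}).
\end{equation}

\textbf{Step 2: the exact solution.} Solve locally in $\F^2$ the problem
\[
\imu\partial_t\tilde\phi=-\tfrac12\Delta\tilde\phi+(W+Y+c\cdot U)\tilde\phi,\qquad c=c[\tilde\phi,W+Y],\qquad\tilde\phi(t_1)=\phi(t_1).
\]
Since $\int\rho\nabla W=0$, we have $\tilde\phi=\phi$ and $c=0$ until the support of $\alpha$ is reached. By \eqref{forced} and \eqref{feedback}, the momenta $\mathcal P[\tilde\phi]$ and $\mathcal P[\phi]$ are constant in time, and hence equal.

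Let $z=\tilde\phi-\phi^\sharp$ and $\theta(t)=\int_{t_1}^tc\dd s$. We argue on the maximal interval on which $|\theta|<1$ and $\|z\|_{\F^1}<\epsilon_0$. Here $\epsilon_0$ is so small that, for large $\lambda$, the norm $\|\tilde\phi-\psi(0)\|_{L^\infty}$ stays uniformly below $r_0$. On this interval $\|\tilde\phi\|_{\F^1}\lesssim1$.

The function $v=\eul^{\imu\theta\cdot U}\tilde\phi$ satisfies
\[
\big(\imu\partial_t+\tfrac12\Delta-W-Y\big)v=\tfrac12[\Delta,\eul^{\imu\theta\cdot U}]\tilde\phi,\qquad\mathcal P[v]=\mathcal P[\phi]+M[\tilde\phi]\theta .
\]
The commutator is $O(|\theta|)$ in $\F^0$. The second identity, with \eqref{mom} and \eqref{lip}, gives $|\theta|\lesssim\|v-\phi^\sharp\|_{\F^0}+\lambda^{-2}$. By \eqref{duh}, therefore,
\[
\|(v-\phi^\sharp)(t)\|_{\F^0}\lesssim\lambda^{-2}+\int_{t_1}^t\|v-\phi^\sharp\|_{\F^0}\dd s .
\]
Gr\"onwall's inequality yields
\begin{equation}\label{z0}
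\|z\|_{\F^0}+|\theta|\lesssim\lambda^{-2}.
\end{equation}

\textbf{Step 3: the force.} By \eqref{z0}, $\tilde\rho=|\tilde\phi|^2$ equals $\rho+2\RE[\conj\phi w]+O(\lambda^{-2})$. We write $\mathrm{osc}$ for any finite sum of terms $f\eul^{\imu\Phi_{k,l}}$, with $k\neq0$ and $f$ bounded in $C_t\F^1$, plus a uniform error $O(\lambda^{-1})$. We have
\[
\rho\nabla Y=\diver(\rho Y\,e\otimes e)+(I-e\otimes e)\nabla(\rho Y)-Y\nabla\rho=\diver(\rho Y\,e\otimes e)+\mathrm{osc},
\]
because derivatives orthogonal to $e$ do not act on the phases. Moreover,
\[
\nabla Y=-2\lambda\,\partial_e\beta\sum k^2\gamma_k\RE\big[\eul^{\imu\Phi_{k,k^2}}/\phi\big]e+O(1).
\]
Together with \eqref{gamma}, this gives $2\RE[\conj\phi w]\nabla Y=-2\beta\,\partial_e\beta\,e+\mathrm{osc}$. Altogether,
\begin{equation}\label{force}
\tilde\rho\nabla(W+Y)=\rho\nabla W+\diver\big((\rho Y-\beta^2)e\otimes e\big)+\mathrm{osc}.
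\end{equation}

Integrating \eqref{force} and using \eqref{osc}, we find $|c|\lesssim\lambda^{-1}$. The equation for $z$, with \eqref{tame} and \eqref{duh}, then gives
\[
\|z(t)\|_{\F^1}\lesssim\lambda^{-1}+\int_{t_1}^t\|z\|_{\F^1}+\lambda\|z\|_{\F^0}+|c|\dd s,\qquad\text{so}\qquad\|z\|_{\F^1}\lesssim\lambda^{-1}.
\]
For large $\lambda$ this improves the assumptions made in Step 2. Since $c$ is bounded, the $\F^2$ norm cannot blow up. Thus $\tilde\phi$ exists on $[t_1,T]$, and all the estimates hold there.

\textbf{Step 4: the new stress.} Let $\tilde V=W+Y+c\cdot U-g\tilde\rho\in X$. Then $\tilde\phi$ solves the equation in (S2) with potential $\tilde V$, and $\tilde\rho\nabla\tilde V$ has mean zero. Note that
\begin{gather*}
\tilde\rho^2-\rho^2=O(\lambda^{-1}),\qquad\rho Y=2\RE[G_0\conj\phi]+O(\lambda^{-1}),\\
\diver\big((\alpha^2-\beta^2)e\otimes e\big)=(1-\Pi^2)\,\partial_e(\alpha^2)\,e .
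\end{gather*}
We apply $\mathcal D$ to the last expression, expanding $1-\Pi_0^2$ in a Fourier series, and to the remainders in \eqref{force} and $\tilde\rho\nabla(c\cdot U)$. By \eqref{osc} we obtain
\[
\tilde\rho\nabla\tilde V=\diver\big(R-\alpha^2e\otimes e+2\RE[G_0\conj\phi]\,e\otimes e+B\big).
\]
Here $B$ is continuous and symmetric, vanishes near $t_1$, and satisfies $\|B\|_{L^\infty}\leq C_1N^{-1}+O(\lambda^{-1})$, with $C_1$ independent of $N$ and $\lambda$.

With $\kappa(t)=4\|\phi(t)\|_{L^\infty}\|\partial_e\alpha(t)\|_{L^\infty}$ we have $|2\RE[G_0\conj\phi]|\leq\kappa\Pi$. Since $\Pi\,e\otimes e$ is divergence free, the field
\[
\tilde R=R-\alpha^2e\otimes e+\big(2\RE[G_0\conj\phi]+\kappa\Pi\big)e\otimes e+B+\|B(t)\|_{L^\infty}I
\]
satisfies $\diver\tilde R=\tilde\rho\nabla\tilde V$ and $\tilde R\geq R-\alpha^2e\otimes e\geq0$. Furthermore,
\[
\int\tr\tilde R\leq\int\tr R-\int\alpha^2+2\kappa\int\Pi+C\|B\|_{L^\infty},
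\]
where $C$ depends only on $d$. From $\|z\|_{\F^1}\lesssim\lambda^{-1}$, \eqref{osc} and \eqref{gamma}, we also get
\[
E(\tilde\phi)-E(\phi)=\tfrac12\int\beta^2+O(\lambda^{-1}),
\]
and $\int\beta^2\to\int\alpha^2$ uniformly in $t$ as $N\to\infty$.

The function $\delta-\frac12\int\tr R$ has a positive minimum on $[t_1,T]$. Choosing $\Pi_0$, $N$ and $\lambda$ in this order, we thus obtain (S3) and the estimates in the statement. Finally, (S4) holds for large $\lambda$. Indeed, $\tilde\phi\to\phi$ uniformly, $\phi$ does not vanish on $\supp\alpha$, and $\nabla\tilde\phi\to\nabla\phi$ uniformly outside $\supp\alpha$.
\end{proof}

\subsection{The iteration}
\begin{lemma}\label{lem:stage}
Let $(\phi,V,R)$ be a subsolution, let $\epsilon>0$, and let $\eta$ be continuous and positive on $(0,T]$. Then there is a subsolution $(\tilde\phi,\tilde V,\tilde R)$ such that, for $t\in(0,T]$,
\[
\tilde\delta(t)\leq\epsilon,\qquad\|(\tilde\phi-\phi)(t)\|_{L^\infty}\leq\eta(t),\qquad\|\nabla(\tilde\phi-\phi)(t)\|_{L^2}^2\leq2\delta(t)+\epsilon .
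\]
\end{lemma}
\begin{proof}
After adding a positive multiple $r(t)I$ of the identity to $R$, we may assume that $R$ is positive definite and that $0<\delta-\frac12\int\tr R\leq\epsilon/4$. Choose $0<t_1<T/2$ with $\delta\leq\epsilon/4$ on $[0,2t_1]$.

Nonnegative combinations of matrices $e\otimes e$, with $e$ rational, are dense among positive semidefinite matrices. We use such combinations, and a smooth partition of unity of the form $\sum\chi_i^2=1$, to approximate $R$ uniformly from below on $[t_1,T]\times\T^d$ by a finite sum $\sum\alpha_j^2e_j\otimes e_j$ with smooth $\alpha_j$.

By (S4), the zeros of each $\phi(t)$ form a null set. The measure of $\{|\phi(t)|\leq s\}$ is upper semicontinuous in $t$, so by Dini's theorem it tends to zero uniformly in $t$ as $s\searrow0$. After multiplying by a cutoff, we may therefore assume that the $\alpha_j$ are supported in $\{t>t_1,\ \phi\neq0\}$, and that
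\[
\sum\alpha_j^2e_j\otimes e_j\leq R,\qquad\tfrac12\int\Big(\tr R-\sum\alpha_j^2\Big)\leq\epsilon/4\quad\text{for }t\geq2t_1 .
\]

Now apply Proposition \ref{prop:wave} to each $(\alpha_j,e_j)$ in turn, with errors so small that the wave function never vanishes on the supports of the $\alpha_j$. The result has $\tilde\delta\leq\epsilon$. It agrees with $\phi$ for $t\leq t_1$, and $\|\tilde\phi-\phi\|_{L^\infty}$ is as small as we wish. Finally, since $E(\tilde\phi)\leq E_0$ and $\phi\in C([0,T];\F^2)$,
\begin{align*}
\|\nabla(\tilde\phi-\phi)\|_{L^2}^2&=\|\nabla\tilde\phi\|_{L^2}^2-\|\nabla\phi\|_{L^2}^2+2\RE\int\Delta\conj\phi\,(\tilde\phi-\phi)\\
&\leq2\delta+C\|\tilde\phi-\phi\|_{L^\infty},
\end{align*}
with $C$ depending only on $\phi$, $g$ and $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\phi^{(0)}$ be the wave function from Proposition \ref{prop:sub}, and let $\eta$ be continuous, positive and bounded on $(0,T]$. Repeated use of Lemma \ref{lem:stage} gives subsolutions $(\phi^{(n)},V^{(n)},R^{(n)})$ such that, for $n\geq1$,
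\begin{gather*}
\delta^{(n)}\leq4^{-n},\qquad\|(\phi^{(n)}-\phi^{(n-1)})(t)\|_{L^\infty}\leq2^{-n}\eta(t),\\
\|\nabla(\phi^{(n+1)}-\phi^{(n)})(t)\|_{L^2}^2\leq3\cdot4^{-n}.
\end{gather*}
Hence $\phi^{(n)}$ converges, uniformly and in $C([0,T];H^1)$, to some $\phi$ with $\phi(0)=\psi(0)$ and $E(\phi(t))=E_0$ for all $t$. By (S3), $R^{(n)}\to0$ in $L^\infty_tL^1_x$. By \eqref{forced} and \eqref{lip}, the Madelung transform of $\phi$ solves \eqref{QHD} on $(0,T)$.

We extend $\phi$ by $\psi$ before the nucleation, and by the $H^1$ solution of \eqref{NLS} after time $T$. The latter gives a solution of \eqref{QHD} by approximation with smooth solutions. Since $\phi$ is continuous in time with values in $H^1$, the three pieces form a weak solution. This proves (a) and (b).

For $t\in(0,T]$ we have $E(\phi^{(0)}(t))<E_0$. Therefore the continuous function
\[
\eta_0(t)=\|m[\phi^{(0)}(t)]-m[\psi(t)]\|_{H^{-3}}
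\]
is positive on $(0,T]$. Take $\eta=\eta_0/k$ with $k\in\N$ large, and call the resulting solution $\phi_k$. By \eqref{lip},
\[
\|m[\phi_k(t)]-m[\phi^{(0)}(t)]\|_{H^{-3}}\leq C\eta_0(t)/k ,
\]
which gives (c). Moreover, $m[\phi_k(T)]$ converges to $m[\phi^{(0)}(T)]$ but never equals it, because the energies differ. So infinitely many of the $m[\phi_k]$ are distinct.
\end{proof}

\section{Generic data}\label{sec:generic}

The following is a standard transversality argument.

\begin{lemma}\label{lem:generic}
For $T<\infty$, let $\mathcal G_T$ be the set of $\psi_0\in C^\infty(\T^d;\C)$ such that every zero in $[0,T]\times\T^d$ of the solution of \eqref{NLS} is nondegenerate or a fold. Then $\mathcal G_T$ is open and dense.
\end{lemma}
\begin{proof}
At a zero, \eqref{NLS} gives $\partial_th=\frac12\Delta u$. So the excluded zeros are described by a set $\mathcal B$ of spatial $2$-jets. It consists of the jets with $\psi=0$ and $\nabla\psi=0$, and those with $\psi=0$, $\nabla\psi$ of rank one, and
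\[
\Delta u\,\det\big(\nabla^2h|_{(\nabla u)^\perp}\big)=0 .
\]
This set is closed and semialgebraic, of codimension at least $2+(d-1)+1=d+2$. Openness of $\mathcal G_T$ follows from compactness and continuous dependence.

The linearization of \eqref{NLS} around a smooth solution can be solved backward from any smooth function. By compactness, given $\psi_0$, there are therefore smooth $\eta_1,\dots,\eta_N$ with the following property. Let $\psi^\epsilon$ be the solution with datum $\psi_0+\sum\epsilon_i\eta_i$. Then the map sending $(\epsilon,t,x)$ to the $2$-jet of $\psi^\epsilon(t)$ at $x$ is a submersion near $\{0\}\times[0,T]\times\T^d$. The preimage of $\mathcal B$ is a finite union of manifolds of dimension at most $N-1$. Its projection to $\R^N$ is a null set, which proves density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal G=\bigcap_{T\in\N}\mathcal G_T$. For data in $\mathcal G$, the gradient $\nabla\psi$ does not vanish at any zero of $\psi$.

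(i) Uniqueness for $T\leq t_*$ is contained in Theorem \ref{thm:unique}. Let $t_*<\infty$. A nondegenerate zero, an annihilation or a reconnection at time $t_*$ would be preceded by earlier zeros. So the zeros at time $t_*$ are nucleations, and Theorem \ref{thm:main}(ii) applies.

(ii) If all zeros are nondegenerate, then Theorem \ref{thm:unique} applies. Otherwise there is a fold. Folds are isolated, and for $d=2$ each of them raises or lowers the number of zeros by two. Since $\psi$ has period $4\pi$ in time, at least one fold is a nucleation, and Theorem \ref{thm:main}(ii) applies.

For the last assertion, consider the solution of \eqref{NLS} which at time $0$ equals
\[
\sin x_d+(\imu-1)\sum_{j=1}^d(1-\cos x_j).
\]
Its only zero at that time is $x=0$. Writing $-\psi=u+\imu h$, we have $\nabla u\neq0$, $\nabla h=0$, $\nabla^2h=-I$ and $\partial_th=\frac12\Delta u=\frac d2$ at this point, so it is a nucleation. For small $s>0$, the function $\psi(-s)$ has no zeros, while $\psi(s)$ has a nondegenerate one. Both properties persist under small perturbations of the datum $\psi(-s)$.
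\end{proof}

\end{document}
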